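\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Landau equation and the Brownian motion on the sphere]{The Landau equation for Maxwellian molecules and the Brownian motion on the sphere: a short proof of the multi-scale bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the two-sided multi-scale bounds of Delarue, Menozzi and Nualart for the transition density of the homogeneous Landau equation with Maxwellian molecules. The problem reduces to a single Brownian motion on the sphere. The non-degenerate bounds then follow from the maximum principle and two explicit barriers, without any heat kernel estimate. The bounds for initial data carried by a line follow from the same reduction and a Cameron--Martin shift. We also restore a friction term which is missing from the 2014 version of the non-degenerate statement. One argument covers both the original and the corrected bounds.
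\end{abstract}

\maketitle

\section{The problem and earlier results}

In a spatially homogeneous gas of Maxwellian molecules with grazing collisions, the distribution of velocities $v\in\R^N$, $N\ge2$, obeys the Landau equation
\begin{equation}\label{eq:landau}
\partial_t f(t,v)=\frac12\nabla\cdot\int_{\R^N}a(v-v_*)\bigl[f(t,v_*)\nabla f(t,v)-f(t,v)\nabla f(t,v_*)\bigr]dv_*,
\end{equation}
where $a(v)=|v|^2\Id-v\otimes v$. The factor $1/2$ only fixes the unit of time.

Villani \cite{V} showed that, once the second moments are computed, \eqref{eq:landau} is a linear equation, made of a Fokker--Planck part and a spherical Laplacian. Gaussian lower bounds for its solutions are found in \cite{V} and in Desvillettes and Villani \cite{DV}. The associated nonlinear diffusion was studied by Funaki \cite{F} and Gu\'erin \cite{G}, and its density was estimated through Malliavin calculus by Gu\'erin, M\'el\'eard and Nualart \cite{GMN}. A feature of this diffusion is that, at a large velocity $v$, its diffusivity is of order $1$ along $v$ and of order $|v|^2$ across $v$.

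Sharp bounds reflecting these two scales are due to Delarue, Menozzi and Nualart \cite{DMN}, whose work we quote from its arXiv version of June 2014. They observed that the process is Gaussian once a Brownian motion $Z$ on $\SO_N$ is given. (A formula of the same kind is used in \cite[Appendix B]{CHL} to bound logarithmic derivatives of $f$.) Their main result, \cite[Theorem 2.8]{DMN}, concerns initial laws not carried by a line. Its proof starts from Gaussian bounds for the heat kernel of $\SO_N$. It then disintegrates the Haar measure along a Gram--Schmidt section, works in logarithmic charts of $\SO_{N-1}$, and separates small from large velocities. Initial laws carried by a line are treated in \cite[Theorem 2.12]{DMN}, by means of iterated integral expansions of $Z$ and Gaussian integration by parts.

We keep the conditionally Gaussian representation of \cite{DMN} and replace the analysis that follows it. The group acts on the starting point through one unit vector $\Theta_t$, which is a Brownian motion on the sphere. The non-degenerate case therefore amounts to estimating
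\[
\E\exp\bigl(-|\Theta_t-\omega|^2/(2\sigma)\bigr),\qquad |\omega|=1,\ \sigma>0.
\]
This quantity solves the heat equation on the sphere. The Euclidean solution, written with the geodesic distance, is a subsolution. Written with the chordal distance, it is a supersolution up to a harmless factor. The two barriers give the theorem in all regimes at once. In the degenerate case, the conditional covariance is also, up to constants, an explicit functional of one spherical path, and it can be bounded directly.

The subsolution is the one behind the comparison theorem of Cheeger and Yau \cite{CY}, and explicit barriers are a classical tool for heat kernels, see e.g. \cite{DM}. Besides the representation, we borrow from \cite{DMN} the inequality \eqref{eq:polar}, the use of time reversal, and the idea of forcing a rotation of well-chosen size in the degenerate lower bound. All of these are proved below. Beyond standard stochastic calculus \cite{RY}, we only use the maximum principle.

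Section~\ref{sec:main} states the results and explains how they relate to the statements of \cite{DMN}. Section~\ref{sec:rep} derives the representation. Sections~\ref{sec:nondeg} and~\ref{sec:deg} treat the non-degenerate and the degenerate case.

\section{Strategy and statement of the results}\label{sec:main}

We write $n=N-1$, $\Sph$ for the unit sphere of $\R^N$, and $\hat x=x/|x|$. Symmetric matrices are ordered as quadratic forms. The constants $c,C>0$ may change from line to line and depend only on the parameters listed in the theorem being proved. The notation $U\asymp V$ means $cV\le U\le CV$.

\subsection{The Landau process}
The Landau process is the square integrable diffusion $X$ with diffusion matrix $\bar a(t,x)=\E[a(x-X_t)]$ and drift $-n(x-\E[X_t])$. Its marginal laws solve \eqref{eq:landau}. As in \cite{DMN}, we assume $\E[X_0]=0$ and $\E[|X_0|^2]=1$, and we set $\Lambda_t=\E[a(X_t)]$.

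\begin{lemma}\label{lem:moments}
For all $t\ge0$, we have $\E[X_t]=0$, $\bar a(t,x)=\Lambda_t+a(x)$ and
\begin{equation}\label{eq:Lambda}
\Lambda_t=e^{-2Nt}\Lambda_0+\frac nN\bigl(1-e^{-2Nt}\bigr)\Id .
\end{equation}
If $\eta$ is the smallest eigenvalue of $\Lambda_0$, then $\eta\,\Id\le\Lambda_t\le\Id$.
\end{lemma}

Since $\eta=1-\sup_{\theta\in\Sph}\E[\langle\theta,X_0\rangle^2]$, we have $\eta=0$ exactly when $X_0$ is carried by a line. This is the \emph{degenerate} case.

With $\Lambda_t$ given by \eqref{eq:Lambda} and with a friction parameter $\kappa\ge0$, consider the operator
\begin{equation}\label{eq:gen}
L_t=\frac12\Tr\bigl[(\Lambda_t+a(x))D^2\bigr]-\Bigl(\frac n2+\kappa\Bigr)\langle x,\nabla\rangle .
\end{equation}
We denote by $f_{x_0}(t,\cdot)$ the density at time $t$ of the corresponding diffusion started from $x_0$. By Lemma~\ref{lem:moments}, the transition density of the Landau process is the case $\kappa=n/2$.

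\subsection{Conditionally Gaussian form of the density}
Let $B$ be an antisymmetric $N\times N$ matrix whose entries above the diagonal are independent standard Brownian motions. The Brownian motion on $\SO_N$ is the solution of
\begin{equation}\label{eq:Z}
dZ_t=dB_t\,Z_t-\frac n2Z_t\,dt,\qquad Z_0=\Id .
\end{equation}

\begin{prop}\label{prop:rep}
For $t>0$ and $x_0,v\in\R^N$,
\begin{equation}\label{eq:rep}
f_{x_0}(t,v)=\E\Bigl[(2\pi)^{-N/2}(\det K_t)^{-1/2}\exp\Bigl(-\frac12\langle K_t^{-1}y,y\rangle\Bigr)\Bigr],
\end{equation}
where
\[
y=v-e^{-\kappa t}Z_tx_0,\qquad
K_t=\int_0^te^{-2\kappa(t-s)}\,Z_tZ_s^\top\Lambda_s\,(Z_tZ_s^\top)^\top ds .
\]
\end{prop}

\begin{rmk}[The two values of $\kappa$]\label{rmk:kappa}
In \cite[Lemma 2.2]{DMN}, the It\^o equation $dZ=dB\,Z-nZ\,dt$ is identified with the Stratonovich equation of the Brownian motion on $\SO_N$. Since $dB\,dB=-n\,\Id\,dt$, the latter equation is in fact \eqref{eq:Z}, and the two solutions differ by the factor $e^{-nt/2}$. As a result, the kernel estimated in \cite[Theorem 2.8]{DMN}, namely that of \cite[Proposition 2.3]{DMN} with $Z$ a rotation, is \eqref{eq:rep} with $\kappa=0$. The Landau kernel is \eqref{eq:rep} with $\kappa=n/2$. We treat every $\kappa\ge0$.
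\end{rmk}

\subsection{Bounds in the non-degenerate case}

\begin{thm}\label{thm:main}
Assume that $X_0$ is not carried by a line. For $t>0$ and $x_0,v\in\R^N$, set
\[
\tau=\int_0^te^{-2\kappa s}ds,\qquad x=e^{-\kappa t}x_0,\qquad m=|x|\wedge|v|,
\]
\[
\delta=\frac{1\wedge\bigl(\tau^{1/2}/(1\vee m)\bigr)}{1\wedge\tau^{1/2}},\qquad
I=\bigl(|v|-|x|\bigr)^2+(1\wedge m)^2\,|\hat v-\hat x|^2,
\]
the last term being $0$ if $m=0$. There is $C=C(N,\eta,\kappa)\ge1$ such that, for all $t$, $x_0$ and $v$,
\begin{equation}\label{eq:main}
\frac{\delta^{N-1}}{C\tau^{N/2}}\exp\Bigl(-C\frac I\tau\Bigr)\le f_{x_0}(t,v)\le\frac{C\delta^{N-1}}{\tau^{N/2}}\exp\Bigl(-\frac I{C\tau}\Bigr).
\end{equation}
If $m\le1$, then $\delta=1$ and $I$ may be replaced by $|v-x|^2$.
\end{thm}

For $\kappa=0$ we have $\tau=t$ and $x=x_0$, and \eqref{eq:main} is exactly the estimate of \cite[Theorem 2.8]{DMN}. For the Landau process, the same estimate holds with $\tau=(1-e^{-nt})/n$ and $x=e^{-nt/2}x_0$.

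\begin{rmk}
Two points differ from the wording of \cite{DMN}, and both are forced.

(i) The constant, written $C(N)$ there, has to depend on $\eta$. Indeed $K_t/t\to\Lambda_0$ as $t\to0$. At $x_0=v=0$, dominated convergence gives
\[
t^{N/2}f_0(t,0)\longrightarrow(2\pi)^{-N/2}(\det\Lambda_0)^{-1/2}\ge(2\pi)^{-N/2}\eta^{-1/2}.
\]

(ii) For $\kappa>0$, one cannot put $(t,x_0)$ in place of $(\tau,x)$. Since $K_t\le\Id/(2\kappa)$, we have $f_0(t,0)\ge(\kappa/\pi)^{N/2}$ for all $t$, so there is no decay in $t^{-N/2}$. Moreover, for fixed $t$ and $|x_0|\to\infty$, \eqref{eq:main} shows that $f_{x_0}(t,e^{-\kappa t}x_0)$ is of order $|x_0|^{-n}$, whereas the radial cost $(|v|-|x_0|)^2$ would give it a Gaussian decay.
\end{rmk}

\subsection{Bounds in the degenerate case}
After a rotation, the line carrying $X_0$ is $\R e_1$. Here the friction only affects the constants, and we obtain \cite[Theorem 2.12]{DMN} as stated there, on the whole interval $(0,1]$.

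\begin{thm}\label{thm:deg}
Assume that $X_0\in\R e_1$ almost surely, and let $C_0>0$. There is $C=C(N,\kappa,C_0)\ge1$ such that, for all $t\in(0,1]$, $v\in\R^N$ and $x_0=be_1$ with $|b|\le C_0$,
\[
\frac1{Ct^{(N+1)/2}}\exp\Bigl(-C\frac Jt\Bigr)\le f_{x_0}(t,v)\le\frac C{t^{(N+1)/2}}\exp\Bigl(-\frac J{Ct}\Bigr),
\]
where $J=|v_1-b|+|v-x_0|^2$.
\end{thm}

\section{Derivation of the representation}\label{sec:rep}

\subsection{Proof of Lemma \ref{lem:moments}}
The drift has mean zero, so $\E[X_t]=0$. As $a$ is quadratic, $\bar a(t,x)=\Lambda_t+a(x)$. By It\^o's formula, $\Sigma_t=\E[X_t\otimes X_t]$ satisfies
\[
\Sigma_t'=2\Lambda_t-2n\Sigma_t=2(\Tr\Sigma_t)\Id-2N\Sigma_t .
\]
Hence $\Tr\Sigma_t=1$ for all $t$, and $\Lambda_t=\Id-\Sigma_t$ solves $\Lambda_t'=2n\,\Id-2N\Lambda_t$. This gives \eqref{eq:Lambda}. The last claim follows because $\Lambda_0\le\Id$ and $\eta\le\Tr\Lambda_0/N=n/N$. \qed

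\subsection{Proof of Proposition \ref{prop:rep}}
The covariance of $B$ gives
\begin{equation}\label{eq:bracket}
(dB\,z)\otimes(dB\,z)=a(z)\,dt\quad(z\in\R^N),\qquad dB^\top dB=n\,\Id\,dt .
\end{equation}
The second identity shows that $d(Z^\top Z)=0$, so $Z_t\in\SO_N$. Let $W$ be a standard Brownian motion in $\R^N$, independent of $B$, and put
\[
X_t=e^{-\kappa t}Z_t\Bigl(x_0+\int_0^te^{\kappa s}Z_s^\top\Lambda_s^{1/2}dW_s\Bigr).
\]
Then $dX_t=dB_t\,X_t-(n/2+\kappa)X_t\,dt+\Lambda_t^{1/2}dW_t$. By \eqref{eq:bracket}, this equation has generator \eqref{eq:gen}. Its coefficients are Lipschitz in space, so the martingale problem for \eqref{eq:gen} is well posed and $X$ is its solution. Given $B$, the vector $X_t$ is Gaussian with mean $e^{-\kappa t}Z_tx_0$ and covariance $K_t$. By \eqref{eq:Lambda}, $K_t$ is bounded below by a deterministic positive multiple of $\Id$. Thus \eqref{eq:rep} defines a continuous density for $X_t$. \qed

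\subsection{Two spherical Brownian motions}
On $\Sph$, the Laplace--Beltrami operator is $\Delta=\Tr[a(\theta)D^2]-n\langle\theta,\nabla\rangle$. A \emph{spherical Brownian motion} is a diffusion with generator $\Delta/2$.

\begin{lemma}\label{lem:sph}
For $\theta\in\Sph$ and $t>0$, both $(Z_s\theta)_{s\ge0}$ and $(Z_tZ_{t-s}^\top\theta)_{0\le s\le t}$ are spherical Brownian motions started from $\theta$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Z} and \eqref{eq:bracket}. For the second, put $\bar Z_s=Z_tZ_{t-s}^\top$. If $s<s'\le t$, then $\bar Z_{s'}=\bar Z_sY$ with $Y=Z_{t-s}Z_{t-s'}^\top$. The matrix $Y$ is the flow of \eqref{eq:Z} over $[t-s',t-s]$. It therefore has the law of $Z_{s'-s}$ and is independent of $(\bar Z_r)_{r\le s}$. Since $\Delta$ commutes with rotations, the conditional law of $\bar Z_sY\theta$ given $(\bar Z_r)_{r\le s}$ is that of a spherical Brownian motion at time $s'-s$, started from $\bar Z_s\theta$.
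\end{proof}

\section{Proof of the bounds in the non-degenerate case}\label{sec:nondeg}

\subsection{Two barriers on the sphere}

\begin{lemma}\label{lem:barrier}
Let $\Theta$ be a spherical Brownian motion started from $\theta$. Let $\omega\in\Sph$, $\sigma>0$, $t>0$ and $S=\sigma+(1\wedge t)$. Then, with $C=C(N)$,
\[
\frac1C\Bigl(\frac\sigma S\Bigr)^{n/2}e^{-C|\theta-\omega|^2/S}
\le\E\Bigl[e^{-|\Theta_t-\omega|^2/(2\sigma)}\Bigr]
\le C\Bigl(\frac\sigma S\Bigr)^{n/2}e^{-|\theta-\omega|^2/(2S)} .
\]
\end{lemma}

\begin{proof}
The expectation, denoted by $u(t,\theta)$, is the smooth solution of $\partial_tu=\frac12\Delta u$ with $u(0,\theta)=e^{-|\theta-\omega|^2/(2\sigma)}$. Suppose first that $t\le1$, so that $S=\sigma+t$. For a function $h$ on $\Sph$, put $\psi_h=(\sigma/S)^{n/2}e^{-h/S}$. Wherever $h$ is smooth,
\begin{equation}\label{eq:barrier}
\frac{(\partial_t-\frac12\Delta)\psi_h}{\psi_h}=\frac{2h-|\nabla h|^2}{2S^2}+\frac{\Delta h-n}{2S}.
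\end{equation}
Let $r\in[0,\pi]$ be the geodesic distance from $\theta$ to $\omega$. We have $|\theta-\omega|\le r\le\frac\pi2|\theta-\omega|$.

\emph{Upper bound.} Take $h=\frac12|\theta-\omega|^2=1-\cos r$. Then $|\nabla h|^2=2h-h^2$ and $\Delta h=n-nh$, so \eqref{eq:barrier} equals
\[
\frac{h^2}{2S^2}-\frac{nh}{2S}\ge-\frac{n^2}8 .
\]
Thus $e^{n^2t/8}\psi_h$ is a smooth supersolution, equal to $u$ at time $0$. By the maximum principle, $u\le e^{n^2t/8}\psi_h$.

\emph{Lower bound.} Take $h=r^2/2$. Away from $-\omega$, we have $|\nabla h|^2=2h$ and $\Delta h=1+(n-1)r\cot r\le n$, so \eqref{eq:barrier} is nonpositive. Also $\psi_h\le u$ at time $0$. Suppose that, for some $\varepsilon>0$, the function $u-\psi_h+\varepsilon t$ has a negative minimum on $[0,1]\times\Sph$. This minimum is attained at a positive time. It is not attained at a point $\theta\ne-\omega$, since $\partial_t-\frac12\Delta$ of the function is at least $\varepsilon$ there. It is not attained at $-\omega$ either. Indeed, along a geodesic passing through $-\omega$ at arclength $z=0$, we have $r=\pi-|z|$. So $\psi_h$ increases linearly in $|z|$ on both sides, while $u$ is differentiable. Hence $u\ge\psi_h$, and the lemma is proved for $t\le1$.

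For $t>1$, the Markov property gives $\min u(1,\cdot)\le u(t,\theta)\le\max u(1,\cdot)$. Both sides are of order $(\sigma/S)^{n/2}$ by the case $t=1$, and $|\theta-\omega|^2/S\le4$. This concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{First step: reduction to the sphere}
Lemma~\ref{lem:moments} gives $\eta\tau\,\Id\le K_t\le\tau\,\Id$. By \eqref{eq:rep},
\begin{equation}\label{eq:iso}
c\,\tau^{-N/2}\,\E\Bigl[e^{-|v-Z_tx|^2/(2\eta\tau)}\Bigr]\le f_{x_0}(t,v)\le C\tau^{-N/2}\,\E\Bigl[e^{-|v-Z_tx|^2/(2\tau)}\Bigr].
\end{equation}
Put $\rho=\bigl||v|-|x|\bigr|$. If $m=0$, then $|v-Z_tx|=\rho$ and the theorem follows. Assume $m>0$. For $\theta\in\Sph$,
\[
\bigl|v-|x|\theta\bigr|^2=\rho^2+|x||v|\,|\theta-\hat v|^2,\qquad |x||v|=m^2+m\rho .
\]
Since $m\rho|\theta-\hat v|^2\le2m\rho|\theta-\hat v|\le\rho^2+m^2|\theta-\hat v|^2$, we get
\begin{equation}\label{eq:polar}
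\rho^2+m^2|\theta-\hat v|^2\le\bigl|v-|x|\theta\bigr|^2\le2\bigl(\rho^2+m^2|\theta-\hat v|^2\bigr).
\end{equation}
Apply this to $\theta=Z_t\hat x$, and set $F(\sigma)=\E[e^{-|Z_t\hat x-\hat v|^2/(2\sigma)}]$. Then \eqref{eq:iso} yields
\begin{equation}\label{eq:F}
c\,\tau^{-N/2}e^{-\rho^2/(\eta\tau)}F\Bigl(\frac{\eta\tau}{2m^2}\Bigr)\le f_{x_0}(t,v)\le C\tau^{-N/2}e^{-\rho^2/(2\tau)}F\Bigl(\frac\tau{m^2}\Bigr).
\end{equation}

\subsubsection*{Second step: identification of the scales}
By Lemma~\ref{lem:sph}, we may bound $F$ by Lemma~\ref{lem:barrier}. Both values of $\sigma$ in \eqref{eq:F} are of order $\tau/m^2$. Moreover $1\wedge t\asymp1\wedge\tau$, because $e^{-2\kappa}(1\wedge t)\le\tau\le t$. In both cases, therefore, $S\asymp S_*:=(\tau/m^2)\vee(1\wedge\tau)$. Now
\[
\frac{\tau/m^2}{S_*}=\frac{1\wedge\tau\wedge(\tau/m^2)}{1\wedge\tau}=\delta^2,
\qquad
\frac{(1\wedge m)^2}\tau\le\frac1{S_*}\le\frac{(1\wedge m)^2}\tau+1 .
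\]
As $|\hat v-\hat x|\le2$, the additive $1$ only changes the constants. Hence, for both values of $\sigma$,
\[
c\,\delta^ne^{-C(1\wedge m)^2|\hat v-\hat x|^2/\tau}\le F(\sigma)\le C\delta^ne^{-c(1\wedge m)^2|\hat v-\hat x|^2/\tau}.
\]
Inserting this in \eqref{eq:F} proves \eqref{eq:main}. Finally, if $m\le1$, then $\delta=1$, and \eqref{eq:polar} with $\theta=\hat x$ gives $I\le|v-x|^2\le2I$. \qed

\section{Proof of the bounds in the degenerate case}\label{sec:deg}

\subsection{Set-up}
Fix $t\in(0,1]$ and put $w=v-x_0$, so that $J=|w_1|+|w|^2$. We write vectors as $\zeta=(\zeta_1,\zeta')\in\R\times\R^n$, and we set $D(h)=\mathrm{diag}(h,1,\dots,1)$. For $\theta\in\Sph$, the distance from $\zeta$ to $\R\theta$ is $|\zeta\wedge\theta|=\langle a(\theta)\zeta,\zeta\rangle^{1/2}$.

Here $\Lambda_0=a(e_1)$, so \eqref{eq:Lambda} gives $e^{-2\kappa(t-s)}\Lambda_s\asymp s\,\Id+a(e_1)$ for $0\le s\le t$. Let $\Theta_s=Z_tZ_{t-s}^\top e_1$. Since $Ra(e_1)R^\top=a(Re_1)$ for every rotation $R$, the quantities in \eqref{eq:rep} satisfy
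\[
K_t\asymp Q:=t^2\,\Id+\int_0^ta(\Theta_s)\,ds,\qquad y=v-e^{-\kappa t}b\,\Theta_t .
\]
Consequently,
\begin{equation}\label{eq:repQ}
c\,\E\Bigl[(\det Q)^{-1/2}e^{-C\langle Q^{-1}y,y\rangle}\Bigr]\le f_{x_0}(t,v)\le C\,\E\Bigl[(\det Q)^{-1/2}e^{-c\langle Q^{-1}y,y\rangle}\Bigr].
\end{equation}
These expectations depend only on the law of the path $\Theta$. By Lemma~\ref{lem:sph}, we may take from now on $\Theta_s=Z_se_1$, so that $d\Theta=dB\,\Theta-\frac n2\Theta\,ds$. We set
\[
M=\sup_{s\le t}|\Theta_s-e_1|,\qquad H=t+M^2\le5 .
\]

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[(i)] $\det Q\ge2^{-n}t^{N+1}$ and $Q\le3tD(H)$.
\item[(ii)] $|y_1-w_1|+|y'-w'|^2\le CH$.
\item[(iii)] There are $\varepsilon>0$ and $C$, depending only on $N$, such that $\E[e^{\varepsilon H/t}]\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $Q=(t^2+t)\Id-\int_0^t\Theta_s\otimes\Theta_s\,ds$. The integral is a nonnegative matrix of trace $t$. Its eigenvalues are thus at most $t$, and at most one of them exceeds $t/2$. This bounds the determinant. Next, $|\zeta\wedge\Theta_s|\le|\zeta-\zeta_1\Theta_s|\le|\zeta'|+M|\zeta_1|$, whence
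\[
\langle Q\zeta,\zeta\rangle\le t^2|\zeta|^2+2t|\zeta'|^2+2tM^2\zeta_1^2\le3t\bigl(H\zeta_1^2+|\zeta'|^2\bigr).
\]

(ii) We have $y-w=b(e_1-e^{-\kappa t}\Theta_t)$. It suffices to note that $|\Theta_t'|\le M$ and $1-\langle\Theta_t,e_1\rangle=\frac12|\Theta_t-e_1|^2\le\frac12M^2$.

(iii) On $[0,t]$, the process $\Theta-e_1$ is the sum of a drift of norm at most $nt/2$ and a martingale whose coordinates have brackets at most $t$. The exponential martingale inequality gives, for all $z>0$,
\[
\P\bigl(M\ge(z\sqrt N+n/2)\sqrt t\,\bigr)\le2Ne^{-z^2/2},
\]
and (iii) follows.
\end{proof}

\subsection{Lower bound in Theorem \ref{thm:deg}}
We make $\Theta$ follow a great circle over an angle $\xi$. This raises the smallest eigenvalue of $Q$ to the order $t\xi^2$.

\begin{lemma}\label{lem:tube}
For every $\xi\in[\sqrt t,1]$, there is an event $A$ with $\P(A)\ge\frac14e^{-\xi^2/t}$ on which $H\le C\xi^2$ and $Q\asymp tD(\xi^2)$.
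\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Q}(iii), there is $\ell=\ell(N)\ge1$ with $\P(M\le\ell\sqrt t)\ge1/2$. Let $G=(\xi/t)(e_2e_1^\top-e_1e_2^\top)$ and $R_s=e^{sG}$. Put
\[
\gamma_s=R_se_1=\cos(\xi s/t)e_1+\sin(\xi s/t)e_2,\qquad
A=\Bigl\{\sup_{s\le t}|\Theta_s-\gamma_s|\le\ell\sqrt t\Bigr\}.
\]

Let $\tilde\P$ have density $\mathcal E=\exp\bigl(\xi B^{2,1}_t/t-\xi^2/(2t)\bigr)$ with respect to $\P$. By the Cameron--Martin theorem, $(\tilde B_s=B_s-sG)_{s\le t}$ has under $\tilde\P$ the law of $B$ under $\P$. The process $\tilde\Theta_s=R_s^\top\Theta_s$ satisfies
\[
d\tilde\Theta_s=R_s^\top d\tilde B_s\,\Theta_s-\frac n2\tilde\Theta_s\,ds,
\]
and its bracket is $R_s^\top a(\Theta_s)R_s\,ds=a(\tilde\Theta_s)\,ds$. It is thus a spherical Brownian motion under $\tilde\P$, and $\tilde\P(A)\ge1/2$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\le\P(A)\,\E[\mathcal E^2]=\P(A)\,e^{\xi^2/t}.
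\]

On $A$, we have $M\le(1+\ell)\xi$. So $H\le C\xi^2$, and $Q\le CtD(\xi^2)$ by Lemma~\ref{lem:Q}(i). Moreover $|\zeta\wedge\gamma_s|\le|\zeta\wedge\Theta_s|+\ell\sqrt t\,|\zeta|$. The error is absorbed by the term $t^2\,\Id$ of $Q$:
\[
2\ell^2\langle Q\zeta,\zeta\rangle\ge\int_0^t|\zeta\wedge\gamma_s|^2ds
=t\int_0^1\bigl(\zeta_1\sin(\xi z)-\zeta_2\cos(\xi z)\bigr)^2dz+t\sum_{i\ge3}\zeta_i^2 .
\]
The quadratic form $(p,q)\mapsto\int_0^1\bigl(p\,\xi^{-1}\sin(\xi z)-q\cos(\xi z)\bigr)^2dz$ extends continuously to $\xi\in[0,1]$ and is positive definite for every such $\xi$. It is therefore at least $c(p^2+q^2)$. Taking $(p,q)=(\xi\zeta_1,\zeta_2)$ gives $Q\ge ctD(\xi^2)$.
\end{proof}

Choose $\xi^2=t\vee(|w_1|\wedge1)$, so that $\xi^2\le t+|w_1|$ and $w_1^2/\xi^2\le|w_1|+w_1^2$. On $A$, Lemmas~\ref{lem:tube} and~\ref{lem:Q}(ii) give
\[
\langle Q^{-1}y,y\rangle\le\frac Ct\Bigl(\frac{y_1^2}{\xi^2}+|y'|^2\Bigr)\le\frac Ct\Bigl(\frac{w_1^2}{\xi^2}+\xi^2+|w'|^2\Bigr)\le C\Bigl(1+\frac Jt\Bigr)
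\]
and
\[
(\det Q)^{-1/2}\ge c\,t^{-N/2}\xi^{-1}\ge c\,t^{-(N+1)/2}e^{-\xi^2/t}.
\]
Restrict the expectation in \eqref{eq:repQ} to $A$. Since $\xi^2/t\le1+J/t$, the lower bound follows.

\subsection{Upper bound in Theorem \ref{thm:deg}}
Let $\Phi=y_1^2/H+|y'|^2$. By Lemma~\ref{lem:Q}(i), $\langle Q^{-1}y,y\rangle\ge\Phi/(3t)$. We have both $y_1^2/H\ge2|y_1|-H$ and $y_1^2/H\ge y_1^2/5$. Averaging these inequalities and using Lemma~\ref{lem:Q}(ii), we find a constant $C_1$ such that
\[
\Phi\ge|y_1|+\frac{|y|^2}{10}-\frac H2\ge\frac J{20}-C_1H .
\]
Let $\varepsilon_1=(c/3)\wedge(\varepsilon/C_1)$, with $c$ from the upper bound in \eqref{eq:repQ} and $\varepsilon$ from Lemma~\ref{lem:Q}(iii). Since $\Phi\ge0$, the bound on $\det Q$ yields
\[
f_{x_0}(t,v)\le\frac C{t^{(N+1)/2}}\,\E\bigl[e^{-\varepsilon_1\Phi/t}\bigr]
\le\frac C{t^{(N+1)/2}}\,e^{-\varepsilon_1J/(20t)}\,\E\bigl[e^{\varepsilon H/t}\bigr].
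\]
The last expectation is bounded by Lemma~\ref{lem:Q}(iii). This completes the proof of Theorem~\ref{thm:deg}. \qed

\begin{thebibliography}{99}

\bibitem{CHL} J.~A. Carrillo, R. Huang and L. Li, \emph{Quantitative convergence of the spherical Brownian motion collisional particle system for the Maxwellian Landau equation}, arXiv:2611.28663 (2026).

\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem{DM} E.~B. Davies and N. Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. \textbf{57} (1988), 182--208.

\bibitem{DMN} F. Delarue, S. Menozzi and E. Nualart, \emph{The Landau equation for Maxwellian molecules and the Brownian motion on $\SO_N(\R)$}, arXiv:1406.3127 (June 2014); published in Electron. J. Probab. \textbf{20} (2015), no.~92, 1--39. Our numbering and comments refer to the arXiv version only.

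\bibitem{DV} L. Desvillettes and C. Villani, \emph{On the spatially homogeneous Landau equation for hard potentials. Part I: existence, uniqueness and smoothness}, Comm. Partial Differential Equations \textbf{25} (2000), 179--259.

\bibitem{F} T. Funaki, \emph{A certain class of diffusion processes associated with nonlinear parabolic equations}, Z. Wahrsch. Verw. Gebiete \textbf{67} (1984), 331--348.

\bibitem{G} H. Gu\'erin, \emph{Existence and regularity of a weak function-solution for some Landau equations with a stochastic approach}, Stochastic Process. Appl. \textbf{101} (2002), 303--325.

\bibitem{GMN} H. Gu\'erin, S. M\'el\'eard and E. Nualart, \emph{Estimates for the density of a nonlinear Landau process}, J. Funct. Anal. \textbf{238} (2006), 649--677.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{V} C. Villani, \emph{On the spatially homogeneous Landau equation for Maxwellian molecules}, Math. Models Methods Appl. Sci. \textbf{8} (1998), 957--983.

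\end{thebibliography}

\end{document}
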